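# A classical proof of the van Geemen–van Straten conjectures for $g_1$ and $g_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Geemen and van Straten conjectured formulas for the spinor $L$-functions of two products $g_1,g_4$ of six theta constants. Okazaki proved them using automorphic representations of $GSp_4$. We give a direct proof, reading each $L$-function from one ray of Fourier coefficients. The two identities needed for this follow from the valence formula for elliptic modular forms.

## 1. Introduction

### The theorem

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $Z=\begin{pmatrix}\tau&z\\z&\omega\end{pmatrix}$ and $Z[x]=xZ\,{}^tx$. The theta constants of degree two are
$$\theta_{abcd}(Z)=\sum_{x\in\mathbb Z^2,\ x\equiv(a,b)\ (2)} i^{\,cx_1+dx_2}\,e(Z[x]/8).$$
Van Geemen and van Straten [GS] showed that
$$g_1=\theta_{0000}(2Z)\cdot(\theta_{1000}\theta_{0100}\theta_{0010}^2\theta_{0001})(Z),$$
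$$g_4=(\theta_{0000}\theta_{1000}\theta_{0100})(2Z)\cdot(\theta_{0010}\theta_{0001}\theta_{0011})(Z)$$
are cuspidal Hecke eigenforms of weight 3 on the group $\Gamma(2,4,8)\supset\Gamma(8)$. This is the setting of their conjecture, and we take it as given.

The Hecke operators are Evdokimov's [Ev]. For odd $n$, let $\mathcal S_n$ be the set of integral symplectic similitudes of multiplier $n$ that are congruent to $\mathrm{diag}(1,1,n,n)$ modulo 8. Then
$$g|T(n)=n^3\sum_{M\in\Gamma(8)\backslash\mathcal S_n}g|M,\qquad g|M=\det(CZ+D)^{-3}g(MZ),\qquad M=\begin{pmatrix}A&B\\C&D\end{pmatrix}.$$

**All Dirichlet series below run over odd integers**, so Euler factors at 2 are omitted. Matrices that are scalar modulo 8 act trivially on our forms. The Andrianov–Evdokimov $L$-function of an eigenform with eigenvalues $\ell(n)$ is therefore
$$L(s,g)=\zeta(2s-2)\sum_n\ell(n)n^{-s}.$$

Let $\chi=\left(\frac{-2}{\cdot}\right)$, a character modulo 8. Let $\rho_1=\eta(2\tau)^4\eta(4\tau)^4$, which spans $S_4(\Gamma_0(8))$.

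Let $\zeta_8=e(1/8)$, $\mathcal O=\mathbb Z[\zeta_8]$ and $u=1+\sqrt2$. The ring $\mathcal O$ is a principal ideal domain with unit group $\langle\zeta_8\rangle\times\langle u\rangle$. Write $\alpha\mapsto\alpha'$ for the automorphism $\zeta_8\mapsto-\zeta_8$, which fixes $i$ and negates $\sqrt2$. Let $\varepsilon$ be the character of $(\mathcal O/2)^\times$ with $\varepsilon(\zeta_8)=1$ and $\varepsilon(u)=-1$, extended by zero. Then
$$\lambda((\alpha))=\varepsilon(\alpha)\,\alpha^3\alpha'\,|\alpha'|^2$$
is a Hecke character of conductor 2.

**Theorem** (conjectured in [GS]; Okazaki [Ok, Theorem 1.1]). *Up to the Euler factors at 2,*
$$L(s,g_1)=L(s,\lambda),\qquad L(s,g_4)=L(s-1,\chi)\,L(s-2,\chi)\,L(s,\rho_1).$$

Two remarks help in comparing this with [Ok].

- There $\lambda$ is described by its finite part $\varepsilon$ and the weight $(4,2)$ of its Hilbert modular form. These data force the formula above, up to a Galois conjugation that does not change $L(s,\lambda)$.
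- The Dirichlet factors are printed there as $L(s,\chi)L(s-1,\chi)$. This is a slip of normalization. The Hecke roots in [Ok, §3.2] have absolute values $p,p^2,p^{3/2},p^{3/2}$, as in our statement.

### Previous work and what is new

Okazaki's is the only earlier proof known to me. It constructs automorphic representations with the predicted $L$-functions, and finds $\Gamma(2,4,8)$-fixed vectors in them by evaluating 2-adic Whittaker integrals. It then identifies $g_1$ and $g_4$ by elimination, using the decomposition of the 2283-dimensional space $S_3(\Gamma(2,4,8))$ and the eigenvalue tables of [GS].

For $g_1$, that proof uses the Jacquet–Langlands correspondence, Roberts's theorem on global theta lifts and Blasius's temperedness theorem. For $g_4$, it uses Weissauer's Galois representations, Soudry's classification of CAP representations and the theory of Saito–Kurokawa packets.

What is new here is a proof that needs none of this representation theory, no elimination and no tables. It rests on two explicit identities, Propositions 4 and 5. Besides textbook facts on theta functions, elliptic modular forms and Jacobi forms, we quote only Rosenhain's derivative formula and Shimura's lift. Both are stated where they are used. The separate results of [Ok] on Hermitian and non-holomorphic forms are not treated.

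Lemma 3 is a case of Andrianov's identity [An, Ev], which we prove in order to fix the characters. In both propositions we apply the valence formula to a leading Taylor coefficient, a method used by Aoki [A1, A2]. Identities similar to Proposition 4, for other forms, appear in [GC].

## 2. Reduction to one ray of coefficients

Put $\eta_d=\eta(d\tau)$ and $\vartheta_{ac}(\tau)=\sum_{x\equiv a\,(2)}i^{cx}q^{x^2/8}$. Jacobi's product formulas are
$$\vartheta_{00}(2\tau)=\eta_2^5\eta_1^{-2}\eta_4^{-2},\qquad \vartheta_{01}(2\tau)=\eta_1^2\eta_2^{-1},\qquad \vartheta_{10}(2\tau)=2\eta_4^2\eta_2^{-1}.$$
We also use the standard *eta criterion* [On, Theorem 1.64]. Suppose that $k=\frac12\sum r_d$ is an integer and that 24 divides both $\sum dr_d$ and $\sum(N/d)r_d$. Then $\prod_{d\mid N}\eta_d^{r_d}$ transforms under $\Gamma_0(N)$ with weight $k$ and character $\left(\frac{(-1)^k\prod d^{r_d}}{\cdot}\right)$.

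We first replace $g_4$ by the more symmetric product
$$g_*=(\theta_{1000}\theta_{0100}\theta_{1100})(2Z)\cdot(\theta_{0010}\theta_{0001}\theta_{0011})(Z).$$

**Lemma 1.** *The form $g_*$ is a cuspidal eigenform on $\Gamma(8)$ with the same eigenvalues as $g_4$.*

*Proof.* Let $J$ be the inversion $Z\mapsto-Z^{-1}$. It exchanges $\theta_{ab00}$ and $\theta_{00ab}$, up to the factor $\det(Z/i)^{1/2}$. Hence, with a common constant $c$,
$$g_4|J=c\,(\theta_{0000}\theta_{0010}\theta_{0001})(Z/2)\cdot(\theta_{1000}\theta_{0100}\theta_{1100})(Z),$$
$$g_*|J=c\,(\theta_{0011}\theta_{0001}\theta_{0010})(Z/2)\cdot(\theta_{1000}\theta_{0100}\theta_{1100})(Z).$$
The translation $Z\mapsto Z+2I$ exchanges the two triples evaluated at $Z/2$. It multiplies the last three factors by $i,i,-1$, whose product is 1. So $\gamma=\begin{pmatrix}I&0\\2I&I\end{pmatrix}$ exchanges $g_4$ and $g_*$.

Since $n$ is odd and $\gamma^n\mathcal S_n=\mathcal S_n\gamma$, we get $g_*|T(n)=g_4|\gamma^n|T(n)=g_4|T(n)|\gamma$. ∎

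For $\sigma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z)$, let $\tilde\sigma\in Sp_4(\mathbb Z)$ be its usual embedding, acting by
$$(\tau,z,\omega)\mapsto\Big(\sigma\tau,\ \frac z{c\tau+d},\ \omega-\frac{cz^2}{c\tau+d}\Big).$$

**Lemma 2.** (a) *The function $F(Z)=g_*(2Z)$ satisfies $F|\tilde\sigma=\chi(d)F$ for $\sigma\in\Gamma_0(8)$.*

(b) *Let $g\in\{g_1,g_*\}$. Then $g|M=\chi(\det D)g$ for every $M\in Sp_4(\mathbb Z)$ with $B\equiv C\equiv0\pmod 8$ and $D\equiv I\pmod2$.*

*Proof.* In terms of Jacobi's theta functions of two variables,
$$\theta_{m_1m_2m_3m_4}(Z)=\sum_{y\equiv m_2\,(2)}i^{m_4y}\,\vartheta_{m_1m_3}(\tau,yz/2)\,e(y^2\omega/8).$$
For each characteristic occurring in $g$, Jacobi's transformation law shows that $\theta_{m_1m_2m_3m_4}(Z)/\vartheta_{m_1m_3}(\tau)$ is invariant under $\tilde\sigma$ when $\sigma\equiv I\pmod 2$.

Let $g^\circ(\tau)$ be obtained from $g$ by replacing each $\theta_{m_1m_2m_3m_4}$ with $\vartheta_{m_1m_3}$. Then $g/g^\circ$ is invariant under $\tilde\sigma$ when $2\mid b$ and $4\mid c$. The product formulas give
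$$g_1^\circ(8\tau)=2\eta_8^5\eta_{16}^3\eta_{32}^{-2},\qquad g_*^\circ(2\tau)=4\eta_1^2\eta_2\eta_4\eta_8^2.$$
By the eta criterion, these have weight 3 and character $\chi$ on $\Gamma_0(64)$ and $\Gamma_0(8)$ respectively. This proves (a), and also (b) for $M=\tilde\sigma$.

Modulo $\Gamma(8)$, any $M$ in (b) is the product of such a $\tilde\sigma$ and a substitution $Z\mapsto UZ\,{}^tU$, with $U\in SL_2(\mathbb Z)$ and $U\equiv I\pmod 2$. This substitution fixes each theta factor. ∎

**Lemma 3.** *Let $g=\sum a(Q)e(\operatorname{tr}QZ)$ be $g_1$ or $g_*$. Let $R$ be $\mathbb Z[i]$ or $\mathbb Z[e(1/3)]$, with quadratic character $\chi_R$. If $Q$ is the matrix of the norm form of $R$ divided by a power of 2, then*
$$a(Q)\,L(s,g)=L(s-1,\chi)\,L(s-1,\chi\chi_R)\sum_na(nQ)n^{-s}.$$

*Proof.* Identify $\mathbb Z^2$ with $R$. The set $\Gamma(8)\backslash\mathcal S_n$ is in bijection with the $Sp_4(\mathbb Z)$-cosets of all integral similitudes of multiplier $n$. These cosets have the standard representatives
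$$\begin{pmatrix}n\,{}^tD^{-1}&8XD\\0&D\end{pmatrix}.$$
Here $\Lambda=\mathbb Z^2D$ runs over the lattices between $nR$ and $R$. The matrix $X$ runs over the symmetric matrices with $XD$ integral, modulo integral ones. This group has odd order, so the factor 8 is harmless.

Choose $D\equiv I\pmod 2$ with $\det D>0$. By Lemma 2(b), moving the representative into $\mathcal S_n$ introduces the factor $\chi(\det D)$. Thus $\Lambda$ contributes
$$n^3\chi(\det D)(\det D)^{-3}\,a(Q_D)\sum_Xe(8\operatorname{tr}Q_DX),\qquad Q_D=DQ\,{}^tD/n,\tag{1}$$
to the coefficient of $g|T(n)$ at $Q$.

To evaluate the sum over $X$, choose bases in which $D=\mathrm{diag}(d,d_2)$ with $d\mid d_2\mid n$. Then $X_{11},X_{12}\in d^{-1}\mathbb Z/\mathbb Z$ and $X_{22}\in d_2^{-1}\mathbb Z/\mathbb Z$. So (1) vanishes unless, in $\mathbb Z[1/2]$,
$$(n/d)\mid Q_{11},\qquad (n/d_2)\mid Q_{12},\qquad (n/d_2)\mid Q_{22}.$$
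In that case the sum over $X$ is $d^2d_2$.

Since the norm form is primitive, these conditions force $d_2=n$. With $m=n/d$, they say that $\Lambda=d\mathfrak a$, where $\mathfrak a=\mathbb Zx+mR$ for a primitive vector $x$ with $m\mid N(x)$. Comparing indices gives $\mathfrak a=xR+mR$. So these $\mathfrak a$ are exactly the primitive ideals of norm $m$, that is, those divisible by no integer greater than 1.

Each such ideal has a generator $\pi\equiv1\pmod2$. We may take $D$ to be multiplication by $d\pi$. Then $Q_D=dQ$, and (1) equals $m\chi(m)a(dQ)$. Hence
$$\ell(n)a(Q)=\sum_{dm=n}m\chi(m)P(m)\,a(dQ),$$
where $P(m)$ counts the primitive ideals of norm $m$. The lemma follows from $\sum P(m)m^{-s}=\zeta(s)L(s,\chi_R)/\zeta(2s)$. ∎

## 3. The form $g_4$

Write
$$F(Z)=g_*(2Z)=\sum_{m\ge1}\phi_m(\tau,z)e(m\omega),\qquad \phi_m=\sum_{n,r}c(n,r,m)q^n\xi^r,\qquad \xi=e(z).$$
The defining series show that $n,m$ are positive integers and that only odd $r$ occur.

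Every substitution $Z\mapsto UZ\,{}^tU$ with $U\in GL_2(\mathbb Z)$ permutes the six factors of $F$. In particular, $c(n,r,m)$ is even in $r$ and symmetric in $n,m$. By this invariance and Lemmas 1 and 2(a), $\phi_m$ is a Jacobi cusp form of weight 3, index $m$ and character $\chi$ on $\Gamma_0(8)$. Call the space of such forms $J_m$.

We use three basic facts [EZ, §§1, 3, 4]; see [GC, §2] for the third with level and character.

- For general $\tau$, a nonzero $\psi\in J_m$ has $2m$ zeros $z$ modulo $\mathbb Z\tau+\mathbb Z$.
- If $\psi=f(\tau)z^\nu+O(z^{\nu+1})$, then $f\in S_{3+\nu}(\Gamma_0(8),\chi)$.
- The operator $V_m$ maps $J_1$ to $J_m$, and the coefficients of $\phi_1|V_m$ are the right side of (2) below.

**Proposition 4.** *The coefficients of $F$ satisfy the Maass relations*
$$c(n,r,m)=\sum_{d\mid(n,r,m)}\chi(d)\,d^2\,c(nm/d^2,\,r/d,\,1).\tag{2}$$

*Proof.* Suppose not, and take the least $m$ with $\psi=\phi_m-\phi_1|V_m\neq0$. Then $m\ge2$. Both sides of (2) are symmetric in $n,m$, so minimality gives $\psi=O(q^m)$.

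The function $\psi$ is even in $z$, and $\psi(\tau,z+\frac12)=-\psi(\tau,z)$ because only odd $r$ occur. It therefore vanishes at $z=\pm\frac14$, and it has the same even order $\nu$ along $z=0$ and $z=\frac12$. Counting zeros gives $2\nu+2\le2m$.

Let $f$ be the coefficient of $z^\nu$ in $\psi$. Since $\Gamma_0(8)$ has index 12, the valence formula says that $f$ has $3+\nu$ zeros in all. Its order is at least $m$ at the cusp $\infty$. Its order at the cusp $0$ is a positive integer. Its orders at the cusps $\frac12$ and $\frac14$ are at least $\frac12$, because $\chi^2=1$. Thus
$$m+2\le3+\nu\le m+2.$$
Equality holds throughout. So $\nu=m-1$, which forces $m\geq3$ because $\nu$ is even. Also, $f$ has order exactly $\frac12$ at the cusp $\frac12$.

That cusp has width 2. So, with $\sigma=\begin{pmatrix}1&0\\2&1\end{pmatrix}$, the coefficient of $q^{1/4}$ in $\psi|\sigma$ is a nonzero Laurent polynomial in $\xi$. By cuspidality, its exponents satisfy $r^2<m$. It vanishes to order at least $m-1$ at both $\xi=1$ and $\xi=-1$, since $\sigma\equiv I\pmod 2$ fixes the 2-torsion points. Hence $2(m-1)<2\sqrt m$, which is false for $m\ge3$. ∎

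It remains to compute $\phi_1$. Directly from the six factors,
$$\phi_1=4\,\vartheta_{10}(4\tau)\,\vartheta_{00}(2\tau)\,\vartheta_{01}(2\tau)^2\sum_{x\text{ even},\ y\text{ odd}}q^{(x^2+y^2)/2}\xi^{x+y}.$$
In the variables $x+y$ and $x-y$, the last sum becomes $\frac12\vartheta_{10}(2\tau)\sum_{r\text{ odd}}q^{r^2/4}\xi^r$. Since $\vartheta_{00}\vartheta_{01}\vartheta_{10}=2\eta^3$,
$$\phi_1=4\,\eta(2\tau)^3\,\vartheta_{01}(2\tau)\,\vartheta_{10}(4\tau)\sum_{r\text{ odd}}q^{r^2/4}\xi^r.$$
Now put
$$h=\sum_N b(N)q^N=\eta_2^2\eta_4\eta_8^2=\eta(8\tau)^3\,\vartheta_{01}(8\tau)\,\big(\vartheta_{00}(16\tau)-\vartheta_{10}(16\tau)\big).$$
The last equality holds because the bracket equals $\vartheta_{01}(4\tau)$. Its two terms produce the exponents $N\equiv1$ and $N\equiv3\pmod4$ respectively. Hence
$$c(n,r,1)=-4\,b(4n-r^2)\quad(r\text{ odd}),\qquad b(3)=-2.\tag{3}$$
The eta criterion, applied to $h\,\vartheta_{00}(2\tau)=\eta_1^{-2}\eta_2^7\eta_4^{-1}\eta_8^2$, shows that $h\in S_{5/2}\big(\Gamma_0(16),(\frac2\cdot)\big)$.

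**Shimura's lift** ([Sh], with the level due to Niwa and Cipra [Ci]; see [On, Theorem 3.14]). *Let $\sum b(n)q^n\in S_{5/2}(\Gamma_0(4N),\chi_0)$, and let $t>0$ be squarefree. Then $L\big(s-1,\chi_0(\frac t\cdot)\big)\sum b(tn^2)n^{-s}$ is the Dirichlet series of a form in $S_4(\Gamma_0(2N),\chi_0^2)$.*

Take $t=3$. Since $S_4(\Gamma_0(8))=\mathbb C\rho_1$,
$$L\big(s-1,(\tfrac6\cdot)\big)\sum_n b(3n^2)n^{-s}=-2L(s,\rho_1).$$
On the other hand, (2) and (3) give
$$\sum_nc(n,n,n)n^{-s}=-4\,L(s-2,\chi)\sum_nb(3n^2)n^{-s}.$$
Apply Lemma 3 to $g_*$, with $Q$ the matrix of $\frac12(x^2+xy+y^2)$. Here $a(nQ)=c(n,n,n)$, $a(Q)=8$ and $\chi\chi_R=(\frac6\cdot)$. Together with Lemma 1, this gives
$$L(s,g_4)=L(s,g_*)=L(s-1,\chi)\,L(s-2,\chi)\,L(s,\rho_1).\qquad∎$$

## 4. The form $g_1$

### A theta identity

Write elements of $\mathcal O$ as $\alpha=\sum_{j=0}^3a_j\zeta_8^j$ and $\beta=\sum_{j=0}^3b_j\zeta_8^j$. In these coordinates:

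- $|\alpha|^2+|\alpha'|^2=2\sum a_j^2$.
- $\varepsilon(\alpha)$ is $1$ if exactly one $a_j$ is odd, $-1$ if exactly three are odd, and $0$ otherwise.
- $\beta\in\sqrt2\,\mathcal O$ exactly when $b_0\equiv b_2$ and $b_1\equiv b_3\pmod 2$.

For $\beta\in\sqrt2\,\mathcal O$ put $\kappa(\beta)=(-1)^{b_0}$, and put $\kappa=0$ elsewhere. Then $\kappa(\beta')=\kappa(\beta)$, and $\kappa(\delta\beta)=\kappa(\beta)$ whenever $\delta\equiv1\pmod{\sqrt2}$. Let
$$\mathcal P=\{(\alpha,\beta)\in\mathcal O^2:\ \alpha\equiv1,\ \beta\equiv0\pmod{\sqrt2}\}.$$
For $\mu\in\mathbb Z[\sqrt2]$ define the finite sums
$$V(\mu)=\sum_{\substack{(\alpha,\beta)\in\mathcal P\\|\alpha|^2+|\beta|^2=\mu}}\kappa(\beta)\big(|\alpha|^2-|\beta|^2\big),\qquad W(\mu)=\sum_{\substack{\alpha\in\mathcal O\\|\alpha|^2=\mu}}\varepsilon(\alpha)\,\alpha^3\alpha'.$$

**Proposition 5.** *For all $\mu$ we have $2V(\mu)=W(\mu)$.*

*Proof.* Put $\Delta=2V-W$. Since $|\alpha|^2\equiv1\pmod2$ for $\alpha$ prime to 2, the function $\Delta$ is supported on totally positive $\mu\equiv1\pmod2$. Multiplying $\alpha$ and $\beta$ by $u$ gives
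$$\Delta(u^2\mu)=u^2\Delta(\mu).\tag{4}$$

*Step 1: $\Delta(1)=\Delta(3)=0$.* Only roots of unity contribute at $\mu=1$, so $V(1)=4$ and $W(1)=8$.

The solutions of $|\alpha|^2=3$ are the 16 numbers $\zeta_8^j(1\pm\sqrt{-2})$. For these, $\varepsilon(\alpha)=-1$ and $\alpha^3\alpha'=3(-1\pm2\sqrt{-2})$. So $W(3)=48$.

Eight of these numbers are congruent to 1 modulo $\sqrt2$, and with $\beta=0$ they contribute 24 to $V(3)$. The remaining terms of $V(3)$ have $\beta=\sqrt2\zeta_8^j$, and they cancel because $\kappa(\beta)=(-1)^j$. So $V(3)=24$.

*Step 2: inversion.* For $\tau_1,\tau_2$ in the upper half-plane, put
$$H(\tau_1,\tau_2)=\sum_\mu\Delta(\mu)\,e\big((\mu\tau_1+\mu'\tau_2)/8\big).$$
We claim that
$$H(-1/\tau_1,-1/\tau_2)=-\tau_1^4\tau_2^2\,H(\tau_1,\tau_2).\tag{5}$$

Embed $\mathcal O$ in $\mathbb C^2$ by $\alpha\mapsto(\alpha,\alpha')/2$. The inner product becomes $\frac12\sum a_jb_j$, so $2\mathcal O$ has covolume 4 and dual lattice $\mathcal O$. Poisson summation therefore replaces a coefficient function $\varphi$ on $\mathcal O/2$ by
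$$\hat\varphi(\beta)=\tfrac14\sum_{\alpha\bmod2}\varphi(\alpha)(-1)^{\sum a_jb_j}.$$
We have
$$\hat\varepsilon(\beta)=\tfrac14\big(1-(-1)^{\sum b_j}\big)\sum_j(-1)^{b_j}=\varepsilon(\beta).$$
The subspace $\sqrt2\,\mathcal O/2\mathcal O$ of $\mathbb F_2^4$ is its own orthogonal complement. So the transform exchanges $\kappa$ with the indicator function of $1+\sqrt2\,\mathcal O$.

For $P$ harmonic of degree $d$ on $\mathbb C^k$, the Fourier transform of $P(x)e^{-\pi i|x|^2/\tau}$ is $(\tau/i)^k(-\tau)^dP(x)e^{\pi i\tau|x|^2}$. The polynomials $\alpha^3$, $\alpha'$ and $|\alpha|^2-|\beta|^2$ are harmonic.

So the series of $W$ acquires the factor $(\tau_1/i)(\tau_2/i)\tau_1^3\tau_2=-\tau_1^4\tau_2^2$. The series of $V$ acquires the factor $(\tau_1/i)^2(\tau_2/i)^2\tau_1^2=\tau_1^4\tau_2^2$, together with a sign $-1$ from the exchange of $\alpha$ and $\beta$. This proves (5).

*Step 3: counting zeros.* Suppose that $H\ne0$, and put
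$$G(\tau_1,\tau_2)=H\big((2+\sqrt2)\tau_1,\,(2-\sqrt2)\tau_2\big).$$
For $\mu$ in the support of $\Delta$, write $(2+\sqrt2)\mu=2m+k\sqrt2$. Then $m$ and $k$ are odd, $m>0$, and
$$G=\sum_\mu\Delta(\mu)\,e\Big(\frac{m(\tau_1+\tau_2)}4+\frac{k\sqrt2\,(\tau_1-\tau_2)}8\Big).$$
Thus $G(\tau_1+1,\tau_2+1)=-G$. By (4), $H(u^{-2}\tau_1,u^2\tau_2)=u^2H(\tau_1,\tau_2)$. Combining this with (5) and $2\pm\sqrt2=\sqrt2u^{\pm1}$ gives
$$G\Big(\frac{-1}{2\tau_1},\frac{-1}{2\tau_2}\Big)=-8\tau_1^4\tau_2^2\,G(\tau_1,\tau_2).$$

Write $G=(\tau_1-\tau_2)^\nu G_0$, with $G_0$ holomorphic and $f(\tau)=G_0(\tau,\tau)$ not identically zero. Then
$$f(\tau+1)=-f(\tau),\qquad f\Big(\frac{-1}{2\tau}\Big)=-(2\tau^2)^{3+\nu}f(\tau).$$
From now on let $m$ be the least value that occurs in $G$. Then $f^2=O(q^m)$. So $f^2$ is a form of weight $12+4\nu$ on $\Gamma_0(2)$, and by the second relation it has order at least $m$ at both cusps. The valence formula gives
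$$2m\le3+\nu.\tag{6}$$

Multiplying $\mu$ by $u^{\pm2}$ changes $m$ to $3m\pm2k$. By (4) and minimality, the terms with least $m$ have $|k|\le m$. As $k$ is odd, there are at most $m+1$ of them. Their sum vanishes to order at least $\nu$ at $\tau_1-\tau_2=0$.

By the Vandermonde determinant, a nonzero combination of $j$ distinct exponentials vanishes to order at most $j-1$. So $\nu\le m$, and (6) gives $m\in\{1,3\}$.

The terms $k=\pm m$ correspond to $\mu=m$ and $\mu=mu^{-2}$. They vanish by Step 1 and (4). If $m=1$, no term remains. If $m=3$, at most two remain, so $\nu\le1$, contradicting (6). Hence $H=0$. ∎

### The Fourier coefficients of $g_1$

**Rosenhain's formula** (see [Ig]) expresses the Jacobian at the origin of two odd theta functions as a product of four even theta constants. For the odd characteristics $1010$ and $0101$ it reads
$$\theta_{1000}\theta_{0100}\theta_{0010}\theta_{0001}=\sum_{\substack{x\equiv(1,0)\ (2)\\y\equiv(0,1)\ (2)}}\Big(\frac{-4}{x_1y_2}\Big)(x_1y_2-x_2y_1)\,e\Big(\frac{Z[x]+Z[y]}8\Big).$$
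The constant is fixed by the term $4e((\tau+\omega)/8)$ on both sides. Multiplying by the two remaining factors of $g_1$ gives
$$g_1=\sum_{x,y}\ \sum_{v,w\in\mathbb Z^2}\Big(\frac{-4}{x_1y_2}\Big)(-1)^{v_1}(x_1y_2-x_2y_1)\,e\Big(\frac{Z[x]+Z[y]+4Z[v]+8Z[w]}8\Big).$$

Take $Q=I/8$, so that $a(Q)=4$, and regard $x,y,v,w$ as Gaussian integers. A term contributes to $a(nQ)$ exactly when
$$x^2+y^2+4v^2+8w^2=0,\qquad |x|^2+|y|^2+4|v|^2+8|w|^2=2n.$$
Substitute $x=A+D$, $y=i(A-D)$ and $B=iv+\sqrt2w$. The congruences on $x,y$ say that $A,D\in\mathbb Z[i]$ and $A+D\equiv1\pmod2$. The two equations become
$$AD=BB',\qquad n=|A|^2+|B|^2+|B'|^2+|D|^2.$$
Moreover $x_1y_2-x_2y_1=|A|^2-|D|^2$.

Exactly one of $A,D$ is prime to 2. The map $y\mapsto-y$ exchanges them and preserves the summand. So we may assume that $A$ is prime to 2 and double the result.

Then $1+i$ divides $AD=-v^2-2w^2$, and hence divides $v$. It follows that $2\mid D$, $A\equiv1\pmod2$ and $B\in\sqrt2\,\mathcal O$. The signs simplify: $x_1y_2=(\operatorname{Re}A)^2-(\operatorname{Re}D)^2\equiv1\pmod4$, and $(-1)^{v_1}=\kappa(B)$. Thus, for large $\operatorname{Re}s$,
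$$\sum_na(nQ)n^{-s}=2\sum_{(A,B,D)}\kappa(B)\,\big(|A|^2-|D|^2\big)\,n^{-s},\tag{7}$$
where $A\in1+2\mathbb Z[i]$, $B\in\sqrt2\,\mathcal O$, $D\in\mathbb Z[i]$ and $AD=BB'$.

We now parametrize these triples. Write $B/A=\beta/\alpha$ in lowest terms in $\mathcal O$. After multiplying $\alpha,\beta$ by $\zeta_8$ if necessary, we have $(\alpha,\beta)\in\mathcal P$. This pair is unique up to the group $E=\langle i\rangle\times\langle u\rangle$ of units congruent to 1 modulo $\sqrt2$. With $t=A/(\alpha\alpha')\in\mathbb Q(i)$,
$$A=t\alpha\alpha',\qquad B=t\beta\alpha',\qquad B'=t\alpha\beta',\qquad D=t\beta\beta'.$$
The four products $\alpha\alpha',\beta\alpha',\alpha\beta',\beta\beta'$ generate the unit ideal, so $t\in\mathbb Z[i]$. Since $\alpha\alpha'\equiv1\pmod2$, also $t\equiv1\pmod2$. Conversely, every such $t$ and every coprime pair in $\mathcal P$ give a triple in (7).

Put $\mu=|\alpha|^2+|\beta|^2$ and $N\alpha=|\alpha\alpha'|^2$. Then
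$$n=|t|^2\mu\mu',\qquad |A|^2-|D|^2=|t|^2(N\alpha-N\beta),\qquad \kappa(B)=\kappa(\beta).$$
Define
$$\Sigma(s)=\sum_{(\alpha,\beta)\in\mathcal P/E}\kappa(\beta)\,(N\alpha-N\beta)\,(\mu\mu')^{-s}.$$
Every pair in $\mathcal P$ is $\delta$ times a coprime pair, where $\delta\equiv1\pmod{\sqrt2}$ is unique up to $E$. The factor $\delta$ multiplies the summand by $(N\delta)^{1-s}$. So the coprime pairs contribute $\Sigma(s)/\zeta_{\mathbb Q(\zeta_8)}(s-1)$ to $\Sigma(s)$.

Also $\sum_t|t|^{2-2s}=2\zeta_{\mathbb Q(i)}(s-1)$. Hence (7) becomes
$$\sum_na(nQ)n^{-s}=\frac{4\,\zeta_{\mathbb Q(i)}(s-1)}{\zeta_{\mathbb Q(\zeta_8)}(s-1)}\,\Sigma(s)=\frac{4\,\Sigma(s)}{L(s-1,\chi)\,L\big(s-1,(\frac2\cdot)\big)}.$$
Lemma 3, with $R=\mathbb Z[i]$, now gives $L(s,g_1)=\Sigma(s)$.

Finally,
$$2(N\alpha-N\beta)=\big(|\alpha|^2-|\beta|^2\big)\mu'+\big(|\alpha'|^2-|\beta'|^2\big)\mu.$$
The involution $(\alpha,\beta)\mapsto(\alpha',\beta')$ shows that the two terms contribute equally to $\Sigma(s)$. Grouping the pairs by $\mu$ and applying Proposition 5, we obtain
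$$L(s,g_1)=\frac14\sum_{\mu\bmod\langle u^2\rangle}\frac{\mu'V(\mu)}{(\mu\mu')^s}
=\frac18\sum_{\alpha\bmod\langle u\rangle}\frac{\varepsilon(\alpha)\,\alpha^3\alpha'\,|\alpha'|^2}{(N\alpha)^s}=L(s,\lambda).$$
The last equality holds because each nonzero ideal has eight generators modulo $\langle u\rangle$. This completes the proof of the Theorem. ∎
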